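\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newcommand\C{{\mathbb C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Determining a Bounded Domain from Its Endomorphisms\\ Using Affine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S.~Merenkov: every isomorphism, and even every epimorphism, between the semigroups of analytic endomorphisms of bounded domains in $\C^n$ and $\C^m$ is the conjugation by a biholomorphic or antibiholomorphic map. Continuity of this map follows from the Cauchy estimates, and its analyticity or antianalyticity from smoothing and Taylor's formula. No linearization is needed, and the argument is the same in all dimensions.
\end{abstract}

\section{Introduction}

We consider the problem of recovering the complex structure of a domain from the composition law of its analytic self-maps. It was posed by L.~Rubel, in analogy with the theorem of L.~Bers~\cite{Be} on rings of analytic functions. The examples of A.~Hinkkanen~\cite{Hi} show that some restriction on the domain is necessary. A.~Eremenko~\cite{Er} solved the problem for Riemann surfaces that carry non-constant bounded analytic functions, and S.~Merenkov~\cite{M1} for bounded domains in $\C^n$. The latter result, with its extension to epimorphisms, is the main theorem on endomorphisms in the thesis~\cite[Chapter~4]{M2}, and it is the theorem proved here. The chapters of~\cite{M2} on Speiser graphs are independent of it, and we do not discuss them.

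A semigroup isomorphism is always induced by a bijection $\psi$ of the domains, so the question is one of regularity of $\psi$. The proof in~\cite{M1}, \cite{M2} adjoins an inverse to the commutant of a contraction, finds projections in the enlarged semigroup, and linearizes a commuting family by means of the Schr\"oder equation. It then solves a matrix functional equation, removes an exceptional set, and rules out maps that are analytic in some variables and antianalytic in others. G.~Buzzard and S.~Merenkov~\cite{BM} applied linearization to $\C^n$ itself. R.~Andrist~\cite{An} treated Stein spaces containing a properly embedded line, and reproved the theorem for certain bounded domains, by a reduction to the line or the disc. The recent work of R.~Andrist and W.~Zwonek~\cite{AZ} on Reinhardt domains relies on~\cite{M1} in the bounded case.

Our proof replaces all the steps just listed by one lemma. The functions $u$ for which $u\circ\psi^{-1}$ is analytic form a linear space, closed under uniform limits and under composition with affine endomorphisms. One can therefore smooth a function and pass to its linear part without leaving the space. This produces the coordinate functions or their conjugates, and the theorem follows.

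Several ideas are borrowed. The construction of $\psi$ from constant maps goes back to J.~Schreier~\cite{Sc}, and the proof of injectivity is essentially that of~\cite{M2}, \cite{BM}. Endomorphisms with one-dimensional image are used in~\cite{An} to reach the coordinates of $\psi^{-1}$. Smoothing followed by differentiation in a dilation parameter is a known device of approximation theory; see~\cite{LLPS}, and~\cite{Vo} for its complex form. Related classifications of invariant spaces of continuous functions are due to W.~Rudin~\cite{Ru} and to Y.~Sternfeld and Y.~Weit~\cite{SW}. What we add is the application of this device to Rubel's problem, and a direct proof of continuity that needs neither invariance of domain nor openness of injective analytic maps. No result of the cited papers is used in the proof.

Section~\ref{S:Back} fixes the notation, and Section~\ref{S:St} contains the statement. In Section~\ref{S:Top} we construct $\psi$ and show that it is a continuous bijection. The proof is finished in Section~\ref{S:An}. In Section~\ref{S:Gen} we record that it works under a weaker hypothesis.

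\section{Background and Preliminaries}\label{S:Back}

A \emph{domain} is a non-empty connected open set $\Omega\subset\C^n$, $n\geq1$. We write $E(\Omega)$ for the semigroup of analytic maps $\Omega\to\Omega$ under composition, and $c_z$ for the constant map with value $z$. An \emph{epimorphism} is a surjective homomorphism. A map is \emph{antianalytic} if its complex conjugate is analytic. A bijection is \emph{(anti-)biholomorphic} if it and its inverse are both analytic, or both antianalytic. Affine maps are complex affine, and $e_1,\dots,e_n$ is the standard basis of $\C^n$.

From complex analysis we use the Cauchy--Riemann equations, the Cauchy estimates, and the theorem of Weierstrass that a locally uniform limit of analytic functions is analytic.

\section{Statement of the Theorem}\label{S:St}

\begin{theorem}[S.~Merenkov]\label{T:Main}
Let $\Omega_1\subset\C^n$ and $\Omega_2\subset\C^m$ be bounded domains. Every epimorphism $\varphi:E(\Omega_1)\to E(\Omega_2)$ has the form
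\begin{equation}\label{E:Con}
\varphi f=\psi\circ f\circ\psi^{-1},\qquad f\in E(\Omega_1),
\end{equation}
with an (anti-)biholomorphic map $\psi:\Omega_1\to\Omega_2$. In particular, if such a $\varphi$ exists, then it is an isomorphism and $n=m$.
\end{theorem}

\section{Topology}\label{S:Top}

\subsection{Construction of $\psi$}

Given $w\in\Omega_2$, choose $f_w\in E(\Omega_1)$ with $\varphi f_w=c_w$. For $z\in\Omega_1$ the map
$$
\varphi c_z=\varphi(c_z\circ f_w)=(\varphi c_z)\circ c_w
$$
is constant, and we denote its value by $\psi(z)$. Applying $\varphi$ to $f\circ c_z=c_{f(z)}$, we get
\begin{equation}\label{E:Semi}
(\varphi f)\circ\psi=\psi\circ f,\qquad f\in E(\Omega_1).
\end{equation}
For $f=f_w$ this says that $\psi\circ f_w\equiv w$. Hence $\psi$ maps $\Omega_1$ onto $\Omega_2$.

\subsection{Injectivity and Continuity of $\psi$}

\begin{lemma}\label{L:Cont}
The map $\psi$ is injective and continuous.
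\end{lemma}

\emph{Proof.}
Let $p\neq q$ be points of $\Omega_1$, and let $\ell:\C^n\to\C$ be an affine function with $\ell(p)=0$, $\ell(q)=1$. Let $a\in\Omega_1$. Since $\ell$ is bounded on $\Omega_1$, the map
$$
f(z)=a+\ell(z)(b-a)
$$
belongs to $E(\Omega_1)$ for all $b$ in a neighborhood $V$ of $a$, which depends on $p$ and $q$. By~(\ref{E:Semi}), for each $b\in V$ there is $g\in E(\Omega_2)$, namely $g=\varphi f$, such that
\begin{equation}\label{E:Two}
\psi(b)-\psi(a)=g(\psi(q))-g(\psi(p)).
\end{equation}

If $\psi(p)=\psi(q)$, then~(\ref{E:Two}) shows that $\psi$ is constant near every point $a$, hence constant in $\Omega_1$. This is impossible for a map onto $\Omega_2$, so $\psi$ is injective.

Now fix $p$ and a closed ball $B\subset\Omega_2$ centered at $\psi(p)$. Since $\Omega_2$ is bounded, the Cauchy estimates give a single constant $C>0$ such that every $g\in E(\Omega_2)$ is $C$-Lipschitz on $B$. Let $\delta>0$. As $\psi$ is onto, we can choose $q$ with $\psi(q)\in B$ and $0<|\psi(q)-\psi(p)|<\delta/C$. For this $q$, equation~(\ref{E:Two}) gives $|\psi(b)-\psi(a)|<\delta$ for all $b\in V$. Thus $\psi$ is continuous at $a$. $\Box$

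\medskip
Since $\psi$ is a bijection, (\ref{E:Semi}) is equivalent to~(\ref{E:Con}).

\section{Proving Analyticity or Antianalyticity}\label{S:An}

\subsection{A Space of Functions}

We set
$$
A=\{u:\Omega_1\to\C\ :\ u\circ\psi^{-1}\text{ is analytic in }\Omega_2\}.
$$
This complex linear space contains the constants and the components of $\psi$. By the theorem of Weierstrass, it is closed under uniform limits on $\Omega_1$. Moreover,
\begin{equation}\label{E:Inv}
u\in A,\ f\in E(\Omega_1)\quad\Longrightarrow\quad u\circ f\in A,
\end{equation}
because $u\circ f\circ\psi^{-1}=(u\circ\psi^{-1})\circ\varphi f$.

\subsection{Smoothing Lemma}

\begin{lemma}\label{L:Sm}
{\rm (i)} If $\psi$ is not antianalytic, then $\psi^{-1}$ is analytic.

{\rm (ii)} If $\psi$ is not analytic, then $\psi^{-1}$ is antianalytic.
\end{lemma}

\emph{Proof.}
Let $u$ be a component of $\psi$. For $\epsilon>0$, take a smooth function $\chi_\epsilon\geq0$ on $\C^n$ with integral $1$ and support in $\{|y|\leq\epsilon\}$, and put
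$$
u_\epsilon(x)=\int_{|y|\leq\epsilon}u(x+y)\chi_\epsilon(y)\,dy,\qquad
x\in\Omega_1,\ \ \operatorname{dist}(x,\partial\Omega_1)>\epsilon.
$$
By Lemma~\ref{L:Cont}, $u$ is continuous. So the functions $u_\epsilon$ are smooth, and they tend to $u$ locally uniformly as $\epsilon\to0$.

Fix $\epsilon$, a point $a$ where $u_\epsilon$ is defined, and indices $j,k\in\{1,\dots,n\}$. Let $K\subset\Omega_1$ be a closed ball centered at $a$ of radius greater than $\epsilon$. Since $\Omega_1$ is bounded, for every sufficiently small $\lambda\in\C$ all the affine maps
$$
z\mapsto a+\lambda z_ke_j+y,\qquad |y|\leq\epsilon,
$$
send $\Omega_1$ into $K$. By~(\ref{E:Inv}), their compositions with $u$ lie in $A$. Hence so do the Riemann sums of the integral that defines
$$
h_\lambda(z)=u_\epsilon(a+\lambda z_ke_j),\qquad z\in\Omega_1.
$$
These sums converge uniformly in $z$, because $u$ is uniformly continuous on $K$. Therefore $h_\lambda\in A$.

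By Taylor's formula, uniformly for $z\in\Omega_1$,
$$
\frac{h_\lambda(z)-u_\epsilon(a)}{\lambda}
=\alpha z_k+\frac{\overline\lambda}{\lambda}\,\beta\overline z_k+O(|\lambda|),
\qquad
\alpha=\frac{\partial u_\epsilon}{\partial z_j}(a),\quad
\beta=\frac{\partial u_\epsilon}{\partial\overline z_j}(a).
$$
The left-hand side is in $A$. Letting $\lambda\to0$ along the real axis and along the imaginary axis, we find that $\alpha z_k+\beta\overline z_k$ and $\alpha z_k-\beta\overline z_k$ are in $A$. The numbers $\alpha,\beta$ do not depend on $k$, so
\begin{equation}\label{E:Lin}
\alpha z_k\in A\quad\text{and}\quad\beta\overline z_k\in A,\qquad k=1,\dots,n.
\end{equation}

Suppose that $\psi$ is not antianalytic. Then $\alpha\neq0$ for some choice of $u,\epsilon,a,j$, since otherwise all the functions $u_\epsilon$, and hence their limits $u$, would be antianalytic. By~(\ref{E:Lin}), $A$ contains $z_1,\dots,z_n$, which means that $\psi^{-1}$ is analytic. In the same way, if $\psi$ is not analytic, then $\beta\neq0$ for some choice. Then $A$ contains $\overline z_1,\dots,\overline z_n$, and $\psi^{-1}$ is antianalytic. $\Box$

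\subsection{End of the Proof}

Being non-constant maps of domains, neither $\psi$ nor $\psi^{-1}$ can be analytic and antianalytic at once. If $\psi$ is analytic, then it is not antianalytic, and $\psi^{-1}$ is analytic by~(i). If $\psi$ is not analytic, then $\psi^{-1}$ is antianalytic by~(ii). In this case $\psi^{-1}$ is not analytic, so $\psi$ is antianalytic by~(i).

Thus $\psi$ is (anti-)biholomorphic. By the chain rule its real differential is invertible, whence $n=m$. This proves Theorem~\ref{T:Main}. $\Box$

\section{Generalization}\label{S:Gen}

The argument tests $\psi$ on affine maps only, and in one direction only. It therefore gives the following statement, in which no regularity of $\psi$ is assumed.

\begin{theorem}\label{T:Gen}
Let $\psi$ be a map of a bounded domain $\Omega_1\subset\C^n$ onto a bounded domain $\Omega_2\subset\C^m$. Suppose that for every affine $f\in E(\Omega_1)$ there is $g\in E(\Omega_2)$ with $g\circ\psi=\psi\circ f$. Then $\psi$ is (anti-)biholomorphic.
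\end{theorem}

\emph{Proof.}
Write $\varphi f$ for $g$. The proofs of Lemmas~\ref{L:Cont} and~\ref{L:Sm} use only that $\psi$ is onto and that~(\ref{E:Semi}), and hence~(\ref{E:Inv}), holds for affine $f$. We conclude as above. $\Box$

\medskip
Theorem~\ref{T:Gen} fails for $\Omega_1=\Omega_2=\C^n$. As noted in~\cite{Hi}, \cite{BM}, a discontinuous automorphism of the field $\C$, applied to each coordinate, conjugates polynomial maps to polynomial maps.

\end{document}
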